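\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\w}{\wedge}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{\bf Poisson structures on the Carroll\\ and Bargmann groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
All Lie bialgebra structures on the Carroll and Bargmann algebras
in $n\geq 3$ space dimensions are determined, including those which
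are not coboundary. They form one family in the Carroll case and
five families in the Bargmann case, the last of which exists only
for even $n$. A table is given for the Carroll algebra of
$(3+1)$-dimensional space-time.
\end{abstract}

\section{Introduction}

In this paper we find all Poisson Lie structures on two simply
connected kinematical groups, in any space dimension $n\geq 3$. The
first is the Carroll group \cite{LL}, the limit of the Poincar\'e
group when the speed of light tends to zero. The second is the
Bargmann group \cite{Bar}, the central extension of the Galilei group
which acts in non-relativistic quantum mechanics. Such structures are
the first order terms of quantum deformations, and each of them can
be formally quantized \cite{EK}.

The question of which deformations the non-Lorentzian kinematical
algebras admit is raised in \cite{Trz}, where the earlier work is
surveyed. Lists are known for the Poincar\'e group in $2+1$
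dimensions \cite{Sta} and, apart from one case, in $3+1$ dimensions
\cite{Zak}, for the Galilei group without mass in $3+1$ dimensions
\cite{BKM}, and for the Bargmann group in $1+1$ dimensions
\cite{Opa,BCH}. Deformations of the Carroll algebra have been
obtained by contraction \cite{Das,BGGH,Trz}. To our knowledge,
neither of our two groups has been classified for any $n\geq 3$.

Section~2 fixes the notation and solves a matrix Riccati equation. In
Sect.~3 we show that every cocycle is the coboundary of a bivector of
the Schr\"odinger algebra, and we derive the equations for this
bivector. The main result, Theorem~\ref{main}, is stated in Sect.~4
and proved in Sects.~5--7. We use three techniques from \cite{Zak}:
the reduction of cocycles to intertwiners, the splitting of the
Yang-Baxter equation along a semidirect product, and the replacement
of a triangular solution by its inverse. Related calculations for
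Heisenberg and oscillator algebras are in \cite{SZ,BM}.

Unless stated otherwise, we work over $\bR$ and in finite dimension.

\section{Preliminaries}

\subsection{Lie bialgebras}

A {\em Lie bialgebra structure} on $\fg$ is a cocycle
$\delta\colon\fg\to\Lambda^2\fg$ whose transpose satisfies the Jacobi
identity. These structures correspond bijectively to Poisson Lie
structures on the simply connected group \cite{Dri}. For a bivector
$R$ we set $(\partial R)(x)=x\cdot R$, the dot denoting the adjoint
action. The Schouten bracket of bivectors is determined by
\begin{equation}\label{sch}
[x\w y,R]=x\w(y\cdot R)-y\w(x\cdot R).
\end{equation}
We need the following known facts.
\begin{enumerate}
\item The co-Jacobi identity for $\partial R$ holds at an element $x$
if and only if $x\cdot[R,R]=0$ \cite{Dri}.
\item Let $\rho\in\Lambda^2\fg$ be {\em triangular}, i.e.\
$[\rho,\rho]=0$. Its {\em carrier} $\fs$, the smallest subspace with
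$\rho\in\Lambda^2\fs$, is a subalgebra. The inverse of $\rho$ is a
nondegenerate 2-cocycle on $\fs$ \cite{Dri}.
\item A unimodular Lie algebra with a nondegenerate 2-cocycle is
solvable \cite{Chu,LM}.
\item A trilinear form which is symmetric in the first two arguments
and skew in the last two is zero.
\end{enumerate}

\subsection{The algebras}

Let $V$ be a Euclidean space of dimension $n\geq 3$, with scalar
product $(\,|\,)$ and orthonormal basis $e_i$, and let $\fk=so(V)$.
Let $U=\bR^2$, with area form $\varepsilon$. The space $W=V\otimes U$
carries the symplectic form $\omega=(\,|\,)\otimes\varepsilon$. It is
spanned by boosts $B_x$ and translations $P_x$ ($x\in V$), with
$\omega(B_x,P_y)=(x|y)$. We write $B_i,P_i$ for $B_{e_i},P_{e_i}$.
Define $T,D\in sl(U)$ by
$$TB_x=P_x,\quad TP_x=0,\qquad DB_x=-B_x,\quad DP_x=P_x,$$
so that $[D,T]=2T$. The {\em Schr\"odinger algebra} is
$$\widehat{\fg}=(\fk\oplus sl(U))\ltimes(W\oplus\bR Z),\qquad
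[w,w']=\omega(w,w')Z,\qquad Z\ \mbox{central}.$$
We study two subalgebras $\fg=\fh\ltimes(W\oplus\bR Z)$, where
$\fh=\fk\oplus\fl$ and $\fl\subset sl(U)$. The normalizer of $\fl$ in
$sl(U)$ is denoted by $\fm$.
\begin{itemize}
\item The {\em Carroll algebra}: $\fl=0$, $\fm=sl(U)$. Here $Z$ is
the time translation.
\item The {\em Bargmann algebra}: $\fl=\bR T$, $\fm=\bR D+\bR T$.
Here $T$ is the time translation and $Z$ is the mass.
\end{itemize}

We recall that $\fk$ is semisimple, so its invariant bilinear forms
are symmetric. The only intertwiners of $V$ are scalars. We have
$\Lambda^2V\cong\fk$, and $S^2V$ is the sum of a trivial line and an
irreducible module of dimension greater than $\dim\fk$. There is no
non-zero intertwiner $V\to\fk$ for $n\geq4$. For $n=3$ the
intertwiners are the multiples of $x\mapsto J_x$, where
$J_xy=x\times y$.

\subsection{Bivectors}

We identify $a\in\Lambda^2W$ with an operator $A$ on $W$ by
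$$(w_1\w w_2)(w)=\omega(w_1,w)w_2-\omega(w_2,w)w_1.$$
The operators so obtained are the {\em self-adjoint} ones:
$\omega(Aw,w')=\omega(w,Aw')$. The identity corresponds to
$\pi=\sum_iB_i\w P_i$. In block form, with translations first,
\begin{equation}\label{block}
A=\begin{pmatrix}p&q\\ s&p^\top\end{pmatrix},\qquad
[T,A]=\begin{pmatrix}s&p^\top-p\\ 0&-s\end{pmatrix},
\end{equation}
where $q$ and $s$ are skew. If $s=0$, we write $a=a(p,q)$. For
$x,y\in V$ we identify $x\w y$ with $xy^\top-yx^\top$. Then
$$B_x\w P_y=a(yx^\top,0),\qquad P_x\w P_y=a(0,x\w y).$$

We identify $\fg/\bR Z$ with $\fh\oplus W$. The adjoint action and
the Schouten bracket modulo $Z$ are denoted by $\circ$ and
$[\,,\,]_0$. Let $\iota_w$ be the contraction with $\omega(w,\cdot)$,
extended by zero to $\fh$. Then $\iota_wa=-Aw$ and
\begin{equation}\label{act}
w\cdot\Theta=w\circ\Theta+Z\w\iota_w\Theta\qquad
\mbox{for}\;\;w\in W,\;\Theta\in\Lambda(\fh\oplus W).
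\end{equation}
Let $\rho=c+\sum_ih_i\w w_i+a$, with $c\in\Lambda^2\fh$,
$h_i\in\fh$, $w_i\in W$. By (\ref{sch}) and (\ref{act}),
$[\rho,\rho]=[\rho,\rho]_0+2Z\w Q(\rho)$, where
\begin{equation}\label{Q}
Q(\rho)=\sum_{i<j}\omega(w_i,w_j)\,h_i\w h_j+\sum_ih_i\w Aw_i+A^2 .
\end{equation}

\subsection{A Riccati equation}

For operators $Y,A$ on a vector space and $t\in\bR$, consider the
equation
\begin{equation}\label{ric}
[Y,A]+A^2=t .
\end{equation}

\begin{Lem}\label{Lric}
{\rm (a)} For $t\neq0$, equation (\ref{ric}) holds if and only if
\begin{equation}\label{cay}
A=S(1+N)(1-N)^{-1},\quad S^2=t,\quad [Y,S]=[S,N]=0,\quad [Y,N]=-2SN
\end{equation}
for some $S,N$. These relations make $N$ nilpotent, and $S,N$ can be
taken to be polynomials in $A$.

{\rm (b)} For $t=0$, a solution $A$ commutes with the semisimple part
of $Y$.

{\rm (c)} If $t\geq0$ and $Y$ is semisimple with imaginary
eigenvalues, then (\ref{ric}) implies $[Y,A]=0$ and $A^2=t$.
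\end{Lem}

\begin{proof}
Assume (\ref{ric}). The derivation $d=\ad Y$ preserves the
commutative algebra $\bR[A]$. We have
$\tr(dA)^j=\tr[Y(dA)^{j-1},A]=0$ for $j\geq1$, so $t-A^2$ is
nilpotent (Jacobson's lemma).

For $t=0$ we get $d^jA=(-1)^jj!\,A^{j+1}=0$ for large $j$, which
proves (b).

For $t\neq0$, the semisimple part $S$ of $A$ satisfies $S^2=t$. Hence
$2S\,dS=0$ and $dS=0$. The operator $N=(A-S)(A+S)^{-1}$ is nilpotent,
and
$$dN=2S(A+S)^{-2}(S^2-A^2)=-2SN.$$
Conversely, the relations between $Y,S,N$ give
$-2jN^j=[Y,S^{-1}N^j]$, so $\tr N^j=0$ and $N$ is nilpotent. Then
$dA=-4S^2N(1-N)^{-2}=t-A^2$. This proves (a).

In (c), the case $t=0$ follows from (b). If $t>0$, then
$dN=\mp2\sqrt t\,N$ on each eigenspace of $S$. Since $d$ has
imaginary eigenvalues, $N=0$.
\end{proof}

\section{Cocycles and invariants}

For $n=3$ and $u\in U$ we set
$\Sigma_u=\sum_iJ_{e_i}\w(e_i\otimes u)$. For $n\geq4$ the terms
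$\Sigma_u$ below are to be omitted. By Sect.~2.2, the $\fk$-invariant
elements of $\Lambda^2\fg+Z\w sl(U)$ are
\begin{equation}\label{kinv}
\lambda\pi+\Sigma_u+Z\w C,\qquad \lambda\in\bR,\;u\in U,\;C\in sl(U).
\end{equation}
Acting on (\ref{kinv}) by $w=x\otimes\alpha$, we obtain
\begin{equation}\label{wkinv}
w\circ\Sigma_u-Z\w\bigl(\varepsilon(\alpha,u)J_x+(\lambda+C)w\bigr).
\end{equation}
This vanishes for all $w$ only if $\lambda$, $u$ and $C$ are zero. We
have thus proved the following.

\begin{Lem}\label{Linj}
No non-zero element of $\Lambda^2\fg+Z\w sl(U)$ is invariant under
both $\fk$ and $W$.
\end{Lem}

\begin{Thm}\label{Tcoc}
The map $R\mapsto\partial R|_{\fg}$ is a bijection from
$\Lambda^2\fg+Z\w\fm$ onto the space of cocycles
$\fg\to\Lambda^2\fg$. In particular,
$H^1(\fg,\Lambda^2\fg)\cong\fm/\fl$ has dimension $3$ for the Carroll
algebra and $1$ for the Bargmann algebra.
\end{Thm}

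\begin{proof}
Since $\fm$ normalizes $\fg$, the cocycle $\partial R|_{\fg}$ has
values in $\Lambda^2\fg$. The map is injective by Lemma~\ref{Linj}.

Let $\delta$ be any cocycle. By Whitehead's lemma we may assume that
$\delta|_{\fk}=0$, so that $\delta$ commutes with the action of
$\fk$. Since $Z$ is central, $\delta(Z)$ is invariant, hence zero.
Therefore $w\cdot\delta(w')$ is symmetric in $w,w'\in W$. Write
$$\delta(w)=\varphi(w)+\psi(w)+\chi(w)+Z\w(f(w)+Cw),$$
where $\varphi,\psi,\chi,f,C$ have values in $\Lambda^2\fh$,
$\fh\w W$, $\Lambda^2W$, $\fh$, $W$, respectively. By (\ref{act}),
each of the expressions
\begin{equation}\label{four}
w\circ\varphi(w'),\qquad \iota_w\psi(w'),\qquad w\circ\psi(w'),\qquad
\iota_w\chi(w')-f(w')w
\end{equation}
is symmetric. We treat the components in turn.

\begin{enumerate}
\item Contracting $\varphi$ with an element of $\fh^*$ gives a map
$F\colon W\to\fh$ such that $F(w)w'=F(w')w$. Write
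$F(w)=F_1(w)+\tau(w)T$ with $F_1(w)\in\fk$, and let $\bar w\in V$ be
the boost component of $w$. By fact~4, the form
$(F_1(w)\bar w'|\bar w'')$ is zero, so $F_1=0$. Then
$\tau(w)Tw'=\tau(w')Tw$, and $\tau=0$ because $T$ has rank greater
than one. Hence $\varphi=0$.

\item The form
$$G(w_1,w_2;w_3,w_4)=
\omega\bigl(w_3,(\iota_{w_1}\psi(w_2))\,w_4\bigr)$$
is symmetric in each of its two pairs of arguments. We have
$$\iota_{w_2}\iota_{w_1}(w\circ\psi(w'))=
G(w_2,w';w_1,w)-G(w_1,w';w_2,w).$$
The symmetry of this in $w,w'$ says that the form
$$G^+=G(w_1,w_2;w_3,w_4)+G(w_3,w_4;w_1,w_2)$$
is totally symmetric. By $\fk$-invariance, for
$w_i=x_i\otimes\alpha_i$,
\begin{align*}
G={}&\kappa(x_1\w x_2,x_3\w x_4)\,
\varepsilon(\alpha_1,\alpha_2)\,\varepsilon(\alpha_3,\alpha_4)\\
&+(x_1|x_2)(x_3|x_4)\,\theta(\alpha_1,\alpha_2)\,
\varepsilon(\alpha_3,T\alpha_4),
\end{align*}
with symmetric forms $\kappa,\theta$ ($\theta=0$ in the Carroll
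case). Take all $\alpha_i$ equal to $\alpha$. The symmetry of $G^+$
gives $\theta(\alpha,\alpha)\varepsilon(\alpha,T\alpha)=0$ for all
$\alpha$, so $\theta=0$. Now take $\alpha_1=\alpha_3$,
$\alpha_2=\alpha_4$ and interchange $w_2$ with $w_3$. This gives
$\kappa=0$. Hence $G=0$ and $\psi=0$.

\item The intertwiner $f$ is zero for $n\geq4$. For $n=3$ we can make
it zero by adding some $\partial\Sigma_u$ to $\delta$, by
(\ref{wkinv}). The last expression in (\ref{four}) and fact~4 then
give $\chi=0$.

\item The intertwiner $C$ belongs to $gl(U)$. By (\ref{wkinv}), it is
removed by adding $\partial(\lambda\pi+Z\w C_0)$, where
$C=\lambda+C_0$, $C_0\in sl(U)$.
\end{enumerate}

We have found $R\in\Lambda^2\fg+Z\w sl(U)$ such that
$\delta-\partial R$ vanishes on the Carroll algebra. In the Bargmann
case this subalgebra is an ideal, so $(\delta-\partial R)(T)$ is
invariant under it and vanishes by Lemma~\ref{Linj}. Finally,
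$T\cdot R\in\Lambda^2\fg$ forces $R\in\Lambda^2\fg+Z\w\fm$.
\end{proof}

\begin{Thm}\label{Tinv}
The $\fg$-invariant elements of $\Lambda^3\fg$ are the multiples of
$Z\w\pi$.
\end{Thm}

\begin{proof}
The element $Z\w\pi$ is invariant by (\ref{act}). Let
$\Theta_0+Z\w\Theta_1$ be invariant, with
$\Theta_i\in\Lambda(\fh\oplus W)$. Then
$\Theta_1=\lambda\pi+\Sigma_u$ and
$$w\circ\Theta_0=0,\qquad \iota_w\Theta_0=-w\circ\Sigma_u .$$
For $n=3$, take $w=x\otimes u$ and $w'=y\otimes\alpha$. Since
contractions anticommute,
$$0=\iota_{w'}(w\circ\Sigma_u)+\iota_w(w'\circ\Sigma_u)
=3\,\varepsilon(u,\alpha)\,(x\times y)\otimes u,$$
so $u=0$. Thus, for every $n$, $\iota_w\Theta_0=0$ and
$\Theta_0\in\Lambda^3\fh$. We conclude as in \cite{Zak}. The equality
$\iota_{w'}(w\circ\Theta_0)=0$ means that the contraction of
$\Theta_0$ with the functional $h\mapsto\omega(w',hw)$ is zero. These
functionals span $\fh^*$, so $\Theta_0=0$.
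\end{proof}

Every $R\in\Lambda^2\fg+Z\w\fm$ has a unique decomposition
$$R=\rho+Z\w\xi,\qquad \rho\in\Lambda^2(\fh\oplus W),\quad
\xi\in\fk\oplus\fm\oplus W.$$
Its Schouten square
$[R,R]=[\rho,\rho]_0+2Z\w(\xi\circ\rho+Q(\rho))$ lies in
$\Lambda^3\fg$. By fact~1 and the two theorems, the Lie bialgebra
structures on $\fg$ correspond bijectively to the solutions $R$ of
$[R,R]=2t\,Z\w\pi$, $t\in\bR$, that is, of
\begin{eqnarray}
{}[\rho,\rho]_0&=&0,\label{E1}\\
\xi\circ\rho+Q(\rho)&=&t\pi.\label{E2}
\end{eqnarray}

\section{The list of solutions}

In the list below, $\tor$ is an abelian subalgebra of $\fk$ (possibly
zero) with basis $H_i$, and
$$c\in\Lambda^2\tor,\quad X_0\in\tor,\quad X\in\fk,\quad
w,w_i\in W,\quad v,y,z,f_i\in V,\quad \beta,\gamma,\tau\in\bR.$$
The operator $m$ on $V$ is symmetric and $q$ is skew. {\em All
vectors and operators occurring in a formula are required to be
$\tor$-invariant.}

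\medskip\noindent{\bf I.}
$$R=a+\sum_iH_i\w w_i+c+Z\w(Y+w).$$
Here $Y\in\fk\oplus\fm$, $\omega(w_i,w_j)=0$ and $(Y+A)w_i=0$. Either
$t=0$, $A^2=0$ and $[Y,A]=0$, or $t\neq0$ and $A$ is given by
(\ref{cay}) with self-adjoint $S,N$.

\medskip\noindent{\bf II} ($t=0$).
\begin{align*}
R={}&(T-B_y)\w(X_0+P_v)+\sum_iH_i\w P_{f_i}+a(0,q)+c\\
&+Z\w\bigl(X+\tau(T-B_y)+B_{\beta v-qy}+P_z\bigr).
\end{align*}
Here $X$ commutes with $q$ and annihilates $v,y,f_i$, the vector $y$
is orthogonal to $v$ and to all $f_i$, and $\beta X_0=0$.

\medskip\noindent{\bf III} ($t>0$).
$$R=T\w X_0+a(m,q)+c+Z\w(X+\tau T).$$
Here $m^2=t$, $mq=-qm$, and $X$ commutes with $m$ and $q$.

\medskip\noindent{\bf IV} ($t=9\gamma^2>0$).
$$R=(T-B_y)\w P_v+a(m,0)+c+Z\w(X+\gamma D).$$
Here $m^2=t$, $mv=-3\gamma v$, $my=3\gamma y$, and $X$ commutes with
$m$ and annihilates $v,y$.

\medskip\noindent{\bf V} ($t=-\mu^2$, $\mu>0$, $n=2k$).
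$$R=T\w P_v+a(p,q)+Z\w\bigl(X+\tau(T-B_y)+\beta B_v+P_z\bigr).$$
Here $V$ is identified isometrically with $\bC^k$, with unitary basis
$\hat e_0,\ldots,\hat e_{k-1}$, and
$$X\hat e_j=-i\mu(2j+1)\hat e_j,\quad
p\,\hat e_j=i\mu\Bigl(\hat e_j+2\sum_{l>j}\hat e_l\Bigr),\quad
v=\nu\sum_j\hat e_j,\quad y=\frac{2\mu}{\nu^2}\,iv,$$
with $\nu>0$. The operator $q$ satisfies $(X+p)q+q(X+p)^\top=0$.

\begin{Thm}\label{main}
Let $n\geq3$. Up to inner automorphisms, the Lie bialgebra structures
on the Carroll algebra are exactly the cocycles $\partial R$ with $R$
in family {\rm I}. Those on the Bargmann algebra are exactly the
cocycles $\partial R$ with $R$ in one of the families {\rm I--V}.
\end{Thm}

The data in family I have a simple meaning. For $t=0$, $a$ is a
$Y$-invariant bivector in an isotropic subspace of $W$. For $t>0$,
the choice of $S$ is the choice of a $Y$-invariant splitting of $W$
into two $\omega$-orthogonal subspaces. For $t<0$ it is such a
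splitting of $W\otimes\bC$ into two conjugate subspaces. These are
symplectic of dimension $n$, so $n$ has to be even. The conditions on
$N$ are linear, and $N=0$ unless two eigenvalues of $Y$ differ by
$2\sqrt t$.

\begin{Cor}\label{C3}
Up to automorphisms, the Lie bialgebra structures on the Carroll
algebra with $n=3$ are those given by $R=\rho+Z\w(Y+w)$, with $\rho$
and $Y$ as in Table~\ref{tab}.
\end{Cor}

\begin{table}[ht]
\begin{center}
\small
\begin{tabular}{|c|l|l|l|}
\hline
 & $\rho$ & $Y$ & conditions\\
\hline\hline
1 & $\lambda\pi$ & arbitrary & \\
\hline
2 & $\lambda\pi+w_1\w w_2$ & $Y\cdot(w_1\w w_2)=0$ &
 $\omega(w_1,w_2)=-2\lambda$\\
\hline
3 & $\lambda\pi+P_1\w P_2$ & $\theta J-\lambda D$ & $\lambda\neq0$\\
\hline
4 & $\lambda\pi+P_1\w P_2+B_3\w(\alpha P_1-2\lambda P_3)$ &
 $\theta J-\lambda D$ & $\lambda\neq0$, $\alpha\theta=0$\\
\hline
5 & $J\w P_3+\lambda\pi+\alpha P_1\w P_2$ & $\theta J-\lambda D$ &
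 $Jw=0$\\
\hline
6 & $J\w P_3-\lambda\pi+2\lambda B_3\w P_3+\alpha B_1\w B_2$ &
 $\theta J-\lambda D$ & $Jw=0$\\
\hline
7 & $J\w P_3+\alpha P_1\w P_2$ & $\theta J+\tau T$ & $Jw=0$\\
\hline
\end{tabular}
\caption{The Carroll algebra in $3+1$ dimensions. Here $J=J_{e_3}$,
$Y\in\fk\oplus sl(U)$, $w,w_1,w_2\in W$, and
$\lambda,\alpha,\theta,\tau$ are real.}
\label{tab}
\end{center}
\end{table}

\section{Reduction to commuting rotations}

\begin{Prop}\label{Ptor}
Let $R$ solve (\ref{E1})--(\ref{E2}). After an inner automorphism,
there is an abelian subalgebra $\tor\subset\fk$ such that
$\rho\in\Lambda^2(\tor\oplus\fl\oplus W)$ and $R$ is
$\tor$-invariant.
\end{Prop}

\begin{proof}
We calculate in $\fg/\bR Z=\fh\ltimes W$. Let $\fs$ be the carrier of
$\rho$ and $\sigma$ the inverse 2-cocycle. All adjoint operators of
$\fh\ltimes W$ have imaginary eigenvalues, so $\fs$ is unimodular. By
fact~3 it is solvable. Its projection $\tor$ to the compact algebra
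$\fk$ is therefore abelian.

Let $W_0$ be the space of $\tor$-invariants in $W$, let
$W_1=\tor W$, and let $\fe=\tor\oplus\fl\oplus W_0$. Choose $x\in\fs$
whose component in $\tor$ is invertible on $W_1$. Then $\ad x$ is
invertible on $W_1$, and after a conjugation by $\exp W_1$ we have
$x\in\fe$. Since $\ad x$ is nilpotent on $\fe$,
$$\fs=\fs_0\oplus\fs_1,\qquad \fs_0=\fs\cap\fe,\quad
\fs_1=\fs\cap W_1 .$$
As $\fs_1$ is abelian, the cocycle identity shows that
$\sigma|_{\fs_1}$ is $\fs_0$-invariant.

Define $\phi\in\fs_1^*$ by $\phi([x,u])=\sigma(x,u)$, and extend it
by zero to $\fs_0$. The cocycle $\sigma'=\sigma-\phi([\,,\,])$
satisfies $\sigma'(x,\fs_1)=0$. Hence
$\sigma'([x,y],u)+\sigma'(y,[x,u])=0$ for $y\in\fs_0$, $u\in\fs_1$.
Since $\ad x$ is nilpotent on $\fs_0$ and invertible on $\fs_1$, we
get $\sigma'(\fs_0,\fs_1)=0$, that is,
\begin{equation}\label{mix}
\sigma(y,u)=\phi([y,u]).
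\end{equation}

We claim that $\sigma|_{\fs_1}$ is nondegenerate. Otherwise its
kernel contains a minimal non-zero $\fs_0$-submodule. Now $\fs_0$
acts on $W_1$ by commuting operators with imaginary eigenvalues, one
of them invertible. The submodule is therefore a complex line on
which $\fs_0$ acts by imaginary scalars. It contains $u\neq0$ with
$\phi(iu)=0$. By (\ref{mix}), $\sigma(\fs,u)=0$, which is impossible.

Thus $\phi=\sigma(u_0,\cdot)$ on $\fs_1$ for some $u_0\in\fs_1$, and
(\ref{mix}) becomes $\sigma(y+[y,u_0],u)=0$. After the conjugation by
$\exp u_0$, the subspaces $\fs_0$ and $\fs_1$ are orthogonal. Then
$\rho=\rho_0+\rho_1$, where $\rho_i\in\Lambda^2\fs_i$ is
nondegenerate and $\rho_1$ is $\fs_0$-invariant. The elements of
$\tor$ are the semisimple parts of the operators by which $\fs_0$
acts on $W_1$, so they annihilate $\rho_1$. They also commute with
$\fe$. Hence $\rho$ is $\tor$-invariant.

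It remains to show that the component $\xi'=X'+w'$ of $\xi$ in
$[\tor,\fk]\oplus W_1$ is zero. By (\ref{E2}), $\xi\circ\rho$ is
$\tor$-invariant, so $\xi'\circ\rho=0$ and $\xi'$ normalizes $\fs$.
Then $[X',\tor]\subset\tor\cap[\tor,\fk]=0$, which gives $X'=0$. Now
$w'\circ\rho_0=0$, so $[w',\fs_0]=0$ by the nondegeneracy of
$\rho_0$. In particular $[w',x]=0$, and $w'=0$.
\end{proof}

{}From now on $R$ is a $\tor$-invariant bivector of this form. We
write
\begin{equation}\label{form}
\rho=T\w\eta+\rho',\qquad \rho'=c+\sum_iH_i\w w_i+a,\qquad \xi=Y+w,
\end{equation}
where $\eta\in\tor\oplus W_0$, $w,w_i\in W_0$, and $A$ and
$Y\in\fk\oplus\fm$ commute with $\tor$. In the Carroll case $\eta=0$.
Modulo $Z$, the elements of $\tor\oplus W_0$ annihilate $\rho'$. By
(\ref{sch}) we therefore have $[\rho',\rho']_0=0$.

\section{The proof for $\eta=0$}

\subsection{Arbitrary $n$}

Equation (\ref{E1}) holds automatically. By (\ref{Q}), the components
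of (\ref{E2}) in $\Lambda^2\tor$, $\tor\w W$ and $\Lambda^2W$ are
$$\omega(w_i,w_j)=0,\qquad (Y+A)w_i=0,\qquad [Y,A]+A^2=t.$$
For $t\neq0$ this is family I, by Lemma~\ref{Lric}(a). For $t=0$ it
is family I by the next lemma.

\begin{Lem}
If $Y\in\fk\oplus sl(U)$, $A$ is self-adjoint and $[Y,A]+A^2=0$, then
$A^2=0$.
\end{Lem}

\begin{proof}
For semisimple $Y$ this follows from Lemma~\ref{Lric}(b). Otherwise,
after a conjugation by $GL(U)$, we have $Y=X+T$ with $X\in\fk$. The
same lemma gives $[T,A]+A^2=0$. By (\ref{block}),
$$p^2+qs+s=0,\qquad sp+p^\top s=0,\qquad (1+q)p^\top=p(1-q).$$
The first two equations give $s^2=p^\top sp-sqs$. The left side is
symmetric and the right side is skew, so $s^2=0$. As $s$ is real and
skew, $s=0$. Then $p^2=0$, and the third equation gives
$p(1+q)p^\top=0$. The symmetric part of this is $pp^\top=0$. Hence
$p=0$ and $A^2=0$.
\end{proof}

\subsection{$n=3$}

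We now derive Corollary~\ref{C3} from family I. The group $SL(U)$
acts by automorphisms of the Carroll algebra. We have $t\geq0$,
$\dim\tor\leq1$ and $c=0$. Write $Y=X+C$ with $X\in\fk$,
$C\in sl(U)$. Note that a self-adjoint operator on a symplectic plane
is a scalar.

\medskip\noindent{\bf Case 1.} The term in $\tor\w W$ is zero.

We may take $\tor=0$. If $t=0$, then $a$ lies in an isotropic
subspace and has rank at most two. If $t>0$ and $N=0$, then $A$ has
an eigenvalue $\lambda$ of multiplicity at least four, and
$a-\lambda\pi$ has rank at most two. These are items 1 and 2.

Let $N\neq0$. Then $N$ is supported on an eigenspace of $S$ of
dimension at least four, with eigenvalue $\lambda$, and
$[Y,N]=-2\lambda N$. So $C$ has real non-zero eigenvalues. Separating
real and imaginary parts of eigenvalues, we get
$[X,N]=[X,S]=[C,S]=0$ and $[C,N]=-2\lambda N$. We can therefore
arrange that $C=-\lambda D$. Then $a=a(p,q)$, where $q\neq0$,
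$p^2=\lambda^2$, $pq=\lambda q$, and $X$ commutes with $p,q$. Using
rotations and $\exp\bR D$, we make $q=e_1\w e_2$. Then $X=\theta J$
and $p=\lambda$ on $e_1,e_2$. Either $pe_3=\lambda e_3$ or, after a
rotation, $pe_3=-\lambda e_3+\alpha e_1$ with $\alpha\theta=0$. These
are items 3 and 4.

\medskip\noindent{\bf Case 2.} The term in $\tor\w W$ is not zero.

We can bring it to the form $J\w P_3$. Then $X=\theta J$, and $A$ is
a scalar $\lambda$ on the plane of $B_3,P_3$, with $t=\lambda^2$. The
condition $(Y+A)P_3=0$ gives $C=-\lambda D+\tau T$. If
$\lambda\neq0$, we remove $\tau$ by $\exp\bR T$. On the complement of
the plane, $A=\kappa+J\otimes C'$ with $\kappa\in\bR$ and
$C'\in sl(U)$. Equation (\ref{ric}) reads
$$[C,C']+2\kappa C'=0,\qquad \kappa^2+\det C'=\lambda^2 .$$
For $\lambda\neq0$, either $\kappa=\lambda$ and $C'\in\bR T$, or
$\kappa=-\lambda$ and $C'\in\bR T^\top$. For $\lambda=0$ we get
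$\kappa=0$ and $C'$ nilpotent. If then $C'\notin\bR T$, we have
$\tau=0$, and $\exp\bR T$ moves $C'$ into $\bR T^\top$. Since
$J\otimes T$ and $J\otimes T^\top$ are proportional to $P_1\w P_2$
and $B_1\w B_2$, we obtain items 5--7.

\section{The proof for $\eta\neq0$}

Now $\fg$ is the Bargmann algebra. In (\ref{form}) we set
$$Y=X+\gamma D+\tau T,\qquad w=B_x+P_z,\qquad w_i=P_{f_i}+B_{g_i},$$
and we write $A$ as in (\ref{block}).

\subsection{The equations}

Equation (\ref{E1}) reads
$[T,\eta]\w T\w\eta-\eta\w(T\circ\rho')=0$. The two terms vanish
separately. Since $\ad T$ is nilpotent, this means that
$$\eta=X_0+P_v,\qquad T\circ\rho'=\eta\w\zeta$$
for some $X_0\in\tor$, $v\in V$ and $\zeta\in\tor\oplus W$. Next,
$$\xi\circ\rho=T\w(2\gamma\eta+YP_v)-P_x\w\eta+Y\circ\rho'.$$
By (\ref{Q}), the terms of (\ref{E2}) which contain $T$ give
\begin{equation}\label{Tpart}
2\gamma X_0=\sum_i(v|g_i)H_i,\qquad (Y+A+2\gamma)P_v=0 .
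\end{equation}

We claim that there is a $\tor$-invariant $y\in V$ such that
\begin{equation}\label{y}
\sum_iH_i\otimes g_i=X_0\otimes y,\qquad s=0,\qquad p^\top-p=v\w y .
\end{equation}
By (\ref{block}), these relations say that $T\circ\rho'=\eta\w P_y$.
Let first $X_0\neq0$. Since $T\circ\rho'$ has no component in
$\Lambda^2\tor$, we can choose $\zeta\in W$. The component in
$\tor\w W$ then shows that $\zeta=P_y$ with $y$ invariant. Let now
$X_0=0$, so $v\neq0$. Then $g_i\in\bR v$, and $g_i=0$ by
(\ref{Tpart}). Thus $T\circ a=P_v\w(P_y+B_e)$ for some $y,e\in V$,
and $s=-ve^\top$. Since $s$ is skew, $e=0$. In this case we choose
$y\perp v$, which makes $y$ unique, hence invariant.

We set $E=X+\gamma+p$. Given (\ref{y}), equation (\ref{E1}) holds,
and (\ref{E2}) is equivalent to the following system:
\begin{gather}
(2\gamma-(v|y))X_0=0,\qquad (X+p)v=-3\gamma v,\label{B1}\\
[X,p]+p^2=t,\label{B2}\\
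Eq+qE^\top+v\w(x+\tau y)=0,\label{B3}\\
X_0\otimes(X-\gamma+p^\top)y=0,\label{B4}\\
\sum_iH_i\otimes Ef_i+X_0\otimes(x+\tau y+qy)=0,\label{B5}\\
X_0\w\sum_i(y|f_i)H_i=0.\label{B6}
\end{gather}
Here (\ref{B1}) is (\ref{Tpart}), equations (\ref{B2})--(\ref{B3})
are the blocks of the component in $\Lambda^2W$, equations
(\ref{B4})--(\ref{B5}) form the component in $\tor\w W$, and
(\ref{B6}) is the component in $\Lambda^2\tor$. By (\ref{y}), the
operator
$$m=p+vy^\top=p^\top+yv^\top$$
is symmetric.

For a $\tor$-invariant $u\in V$, the conjugation by $\exp B_u$
preserves the form (\ref{form}) and acts by
\begin{equation}\label{boost}
\rho\mapsto\rho+X_0\w P_u+P_v\w P_u .
\end{equation}
It leaves $\gamma$ unchanged, and it changes $X$ only by an element
of $\tor$, which annihilates all the data. The conjugation by
$\exp P_u$ preserves $\rho$. If $X_0\otimes y=0$, its only effect is
$z\mapsto z-Eu$.

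\subsection{$t<0$}

Let $t=-\mu^2$, $\mu>0$. We apply Lemma~\ref{Lric}(a) to (\ref{B2})
and make $V$ a complex space, with $S=i\mu$. Then $X$ is complex
linear and
$$p=i\mu(1+N)(1-N)^{-1},\qquad [X,N]=-2i\mu N.$$
Since $p$ has no real eigenvalue, it is not symmetric, so
$v\w y\neq0$. By Lie's theorem for the solvable algebra
$\bR X+\bR[p]$, the eigenvalues of $X+p$ are imaginary. Hence
$\gamma=0$ and $Xv=-pv$, by (\ref{B1}).

The orthogonal complement of $\bR[p]v$ is invariant under $p^\top$,
and $p^\top$ coincides on it with the symmetric operator $m$. Since
$p^\top$ has no real eigenvalue, this complement is zero. So $v$ is a
cyclic vector for $p$. It follows that $\tor=0$, and that the vectors
$$v_j=N^j(1-N)v,\qquad 0\leq j<k=n/2,$$
form a complex basis of $V$, with $v=\sum_jv_j$. We have
$$Xv_0=-(1-N)pv+2i\mu Nv=-i\mu v_0,$$
and hence $Xv_j=-i\mu(2j+1)v_j$.

The planes $\bC v_j$ are different eigenspaces of the symmetric
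operator $X^2$, so they are orthogonal. On each of them $i$ is a
multiple of $X$, so it is skew. Thus $(\,|\,)$ is the real part of a
Hermitian product, and $p^\top$ is the Hermitian adjoint of $p$. By
(\ref{y}), the skew-Hermitian operator $p^\top-p$ has image $\bC v$.
It equals $-i\kappa vv^*$ for some real $\kappa$. Its diagonal
entries give $2\mu=\kappa|v_j|^2$, so all $v_j$ have the same length
$\nu$. With $\hat e_j=v_j/\nu$, the data $X,p,v,y$ are those of
family V. Conversely, these data satisfy (\ref{y}), (\ref{B1}) and
(\ref{B2}).

The operator $E=X+p$ is triangular, with distinct diagonal entries
$-2i\mu j$. So it is semisimple, and $Ev=0$. The map
$q\mapsto Eq+qE^\top$ is then semisimple and preserves $v\w V$. By
(\ref{B3}), $q$ is the sum of an element of the kernel of this map
and an element of $v\w V$. We remove the latter by (\ref{boost}).
Then (\ref{B3}) means that $x+\tau y=\beta v$, and we obtain
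family~V.

\subsection{$t\geq0$}

By Lemma~\ref{Lric}(c), equation (\ref{B2}) means that $[X,p]=0$ and
$p^2=t$.

Let $v=0$. Then $X_0\neq0$, $p=m$, and $\gamma=0$ by (\ref{B1}).
Equation (\ref{B4}) gives $0=|(X+m)y|^2=|Xy|^2+|my|^2$, so
$Xy=my=0$.

Let $v\neq0$. The kernel of $X+p+3\gamma$ is invariant under $X$ and
$p$. On this kernel the skew operator $X=-p-3\gamma$ has real
eigenvalues, so it vanishes. Hence
$$Xv=0,\qquad pv=-3\gamma v,\qquad t=9\gamma^2.$$
If $X_0\neq0$, then $(v|y)=2\gamma$. The scalar product of (\ref{B4})
with $v$ gives $-4\gamma(v|y)=0$, so $\gamma=0$. Thus $y\perp v$
whether or not $X_0$ is zero. Since $X$ commutes with
$p^\top-p=v\w y$, we get $Xy=0$. Further, $mv=-3\gamma v$ and
$$t=p^2=m^2+v\,\bigl((3\gamma-m)y\bigr)^\top .$$
The last term must be symmetric, while $(3\gamma-m)y\perp v$.
Therefore $my=3\gamma y$ and $m^2=t$.

Conversely, the relations found above imply (\ref{B1}), (\ref{B2})
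and (\ref{B4}). It remains to solve (\ref{B3}), (\ref{B5}) and
(\ref{B6}).

\medskip\noindent{\bf Case 1.} $t=0$.

Here $\gamma=0$, $m=0$ and $E=X-vy^\top$. With $x'=x+\tau y+qy$,
equation (\ref{B3}) becomes
$$[X,q]+v\w x'=0.$$
If $X_0\neq0$, we take $H_1=X_0$ and remove $f_1$ by (\ref{boost}).
The three equations then say that $x'=0$, $[X,q]=0$, $(y|f_i)=0$ and
$Xf_i=0$.

If $X_0=0$, then $v\neq0$ and $[X,q]\in v\w V$. Since $\ad X$ is
semisimple, preserves $v\w V$ and commutes with $\tor$, we can use
(\ref{boost}) to obtain $[X,q]=0$. Then $x'=\beta v$. Equation
(\ref{B5}) reads $Xf_i=(y|f_i)v$. Its two sides are orthogonal, so
both vanish. Together, the two possibilities give family II.

\medskip\noindent{\bf Case 2.} $t>0$, $v=0$.

Here $y=0$ and $E=X+m$ is invertible. We take $H_1=X_0$ and remove
$f_1$ by (\ref{boost}). Then (\ref{B5}) says that $x$ and all $f_i$
are zero. Equation (\ref{B3}) reads $[X,q]+(mq+qm)=0$. The two maps
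applied here to $q$ commute, and they are skew and symmetric,
respectively. So both terms vanish. Removing $z$ by a translation, we
obtain family III.

\medskip\noindent{\bf Case 3.} $t>0$, $v\neq0$.

Here $\gamma\neq0$ and $X_0=0$. The eigenvalues of $E$ have real
parts $4\gamma$ or $-2\gamma$, so $f_i=0$ by (\ref{B5}). The
conjugation by $\exp B_u$ changes $x$ by $-(X-\gamma+p^\top)u$. This
operator is invertible, its eigenvalues having real parts $2\gamma$
or $-4\gamma$, so we can make $x=0$. Next we remove $\tau$ by
$\exp\bR T$, which does not change $x$. Now (\ref{B3}) reads
$Eq+qE^\top=0$. No sum of two eigenvalues of $E$ is zero, so $q=0$.
Removing $z$ by a translation, we obtain family IV.

\medskip
The members of families II--IV with $\eta=0$ belong to family I, so
they are solutions as well. This completes the proof of
Theorem~\ref{main}.

\section{Final remarks}

\begin{enumerate}
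\item Our lists are exhaustive, but different values of the
parameters can give isomorphic structures. We have not removed this
redundancy. The case $n=2$, where $\fk$ is abelian, is not covered.

\item The structures which vanish on the rotations are given by
$R=\lambda\pi+Z\w C$, $C\in\fm$. Indeed, $R$ has the form
(\ref{kinv}), and $u=0$ because the carrier of $\rho$ has abelian
projection to $\fk$. On the Carroll algebra, $C=0$ gives the
$\kappa$-Carroll structure of \cite{BGGH}.

\item We always have $\delta(Z)=0$. By (\ref{E1}), every structure on
the Bargmann algebra induces a triangular one on the Galilei algebra
$\fg/\bR Z$. In particular, none of the non-coboundary Galilei
structures of \cite{BKM} lifts to the Bargmann algebra.

\item Adjoin to $\widehat{\fg}$ the derivation $\Delta$ which equals
$0$, $1$, $2$ on $\fk\oplus sl(U)$, $W$, $\bR Z$, respectively. The
bivector $\Pi=\pi-Z\w\Delta$ is $\widehat{\fg}$-invariant, and
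$[\Pi,\Pi]=-2Z\w\pi$. Hence $R+\sqrt t\,\Pi$ is triangular and
defines the same cocycle on $\fg$ as $R$. Every structure in
Theorem~\ref{main} is thus the restriction of a triangular structure
on this larger algebra (complexified if $t<0$).
\end{enumerate}

\end{document}
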